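\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\gtil}{\widetilde{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotically symmetric metrics]{Intrinsic characterization for asymptotically symmetric metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold whose curvature tensor approaches that of a real, complex, quaternionic or octonionic hyperbolic space at some exponential rate. We prove that $g$ has a H\"older conformal infinity of the corresponding type if and only if its injectivity radius is bounded below and some compact set meets every closed geodesic. Nothing is assumed about derivatives of curvature, almost complex structures or convex subsets. An example on $\bR^{n+1}$ shows that maximal volume growth cannot replace the condition on closed geodesics.
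\end{abstract}
\maketitle

\section{Introduction}

A metric $g$ on the interior of a compact manifold with boundary is \emph{conformally compact} if $\rho^2g$ extends to a metric up to the boundary, where $\rho$ is a defining function. It is \emph{asymptotically hyperbolic} if also $|d\rho|_{\rho^2g}=1$ on the boundary. Bahuaud \cite{Bahuaud} asked how to recognize these metrics when no boundary is given. He obtained a Lipschitz compactification from the decay of $\sec+1$ and $\nabla\Rm$. After work of Bahuaud--Gicquaud \cite{BG} and Hu--Qing--Shi \cite{HQS}, Gicquaud \cite{Gicquaud} showed that $\sec=-1+O(e^{-ar})$ suffices, where $r$ is the distance from a point. His compactification is $C^{0,a}$ if $a<1$, and $C^{1,\mu}$ for $\mu<a-1$ if $1<a<2$.

These results leave two parts of the question open. First, they all assume an \emph{essential subset}, that is, a convex core whose normal exponential map parameterizes the end. This assumption already supplies the boundary as a manifold. In the Euclidean theorem of Bando, Kasue and Nakajima \cite{BKN} its role is played by volume growth.

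Second, real hyperbolic space is only one of four models. Biquard \cite{Biquard} defined \emph{asymptotically symmetric} metrics for every symmetric space of rank one, again in terms of a given boundary. In the complex case Pinoy \cite{Pinoy1,Pinoy2}, following Bland \cite{Bland}, constructs a CR boundary from an essential subset and an almost Hermitian structure $J$. He requires $\Rm-\Rm^0$, $\nabla\Rm$, $\nabla J$ and $\nabla^2J$ to be $O(e^{-ar})$, where $\Rm^0$ is the model tensor and $a>2$ in our normalization. In complex dimension at least three, a general smooth strictly pseudoconvex domain only gives $a=2$. We know of no result for the quaternionic or octonionic models.

We treat both parts. Let $X$ be real hyperbolic space with curvature $-1$, or one of $\mathbb{C}H^m$, $\mathbb{H}H^m$ ($m\ge2$), $\mathbb{O}H^2$ with curvature in $[-4,-1]$. In horospherical coordinates
\[ g_X=ds^2+e^{2s}\gamma_0+e^{4s}\eta_0 \]
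on $\bR\times N$. Here $N$ is a nilpotent group with graded Lie algebra $\fn=\fn_1\oplus\fn_2$, the dimension of $\fn_2$ is $0$, $1$, $3$ or $7$, and $\gamma_0,\eta_0$ are inner products on $\fn_1,\fn_2$.

Let $(M,g)$ be a smooth, connected, complete and noncompact manifold of the same dimension $n+1$ as $X$. Let $\cO_x$ be the set of curvature tensors on $T_xM$ that are isometric to that of $X$. Our hypothesis is
\begin{equation}\label{AS}\tag{AS}
\dist(\Rm_x,\cO_x)=O(e^{-ar})\quad\text{for some }a>0.
\end{equation}
We get a better exponent if $\cO$ has a smooth section $\Rm^0$ near infinity with
\begin{equation}\label{AS+}\tag{AS+}
|\Rm-\Rm^0|+|\nabla\Rm^0|=O(e^{-ar}).
\end{equation}
This is the same as \eqref{AS} in the real case. It also holds for K\"ahler metrics with holomorphic sectional curvature $-4+O(e^{-ar})$, and it follows from Pinoy's assumptions.

We call $g$ \emph{asymptotically symmetric of exponent} $\alpha\in(0,1)$ if a neighbourhood of infinity is diffeomorphic to $Y\times[0,\infty)$, with $Y$ closed, in such a way that
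\begin{equation}\label{asym}
\big|g-(ds^2+e^{2s}\gamma+e^{4s}\eta)\big|_g=O(e^{-\alpha s}).
\end{equation}
Here $\gamma$ and $\eta$ are $C^{\alpha/2}$ inner products on $H$ and $TY/H$, where $H\subset TY$ is a $C^{(1+\alpha)/2}$ subbundle. We require the Levi bracket of $H$ to be continuous and to make each $H_y\oplus T_yY/H_y$ isometrically isomorphic to $\fn$. This is a H\"older version of Biquard's definition; details are in Section \ref{sec:background}.

\begin{theorem}\label{thm:main}
Suppose $(M,g)$ satisfies \eqref{AS}. Let $0<\alpha<1$ with $\alpha\le a/2$, or with $\alpha\le a$ if \eqref{AS+} holds. The following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is asymptotically symmetric of exponent $\alpha$.
\item[(ii)] $M$ has an essential subset.
\item[(iii)] The injectivity radius of $M$ is bounded below, and some compact set meets every closed geodesic.
\item[(iv)] $M$ is Gromov hyperbolic and $\inj(x)\to\infty$ as $x\to\infty$.
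\end{enumerate}
When they hold in the real case, $\gamma$ can be taken of class $C^\alpha$. In the complex case $H$ can be taken to be a smooth contact structure, with $\gamma$ and $\eta$ $\alpha$-H\"older for its Carnot distance.
\end{theorem}

Thus in the complex case any exponential decay of the Riemann tensor, together with (iii), produces a contact structure and a H\"older strictly pseudoconvex almost CR structure at infinity. Every structure with the stated regularity arises from a metric satisfying \eqref{AS+} with $a=\alpha$ (Proposition \ref{prop:converse}).

In the real case (ii)$\Rightarrow$(i) is essentially Gicquaud's theorem. What is new there is that the theorems of \cite{Bahuaud,BG,HQS,Gicquaud} hold under (iii), which is also necessary. Neither half of (iii) can be dropped, as a parabolic cyclic group and an infinitely generated Schottky group show. The hypothesis of \cite{BKN} is not a substitute, even when the topology is trivial.

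\begin{theorem}\label{thm:example}
For every $n\ge3$ and $\Lambda>0$ there is a complete metric on $\bR^{n+1}$ with $\sec=-1+O(e^{-2r})$, with $\inj\ge\Lambda$ outside a compact set, and with
\[ \Vol B(x,R)\ge ce^{nR}\quad\text{for all }x\text{ and all }R\ge1, \]
where $c>0$, which is not $C^0$ conformally compact.
\end{theorem}

We do not know whether finite topological type together with $\inj\to\infty$ implies (iii).

Several ideas are borrowed. Criterion (iii) is modelled on Bonahon's lemma that geometrically infinite ends contain escaping closed geodesics \cite{Bonahon,KL}. That lemma uses negative curvature everywhere, whereas our compact part is arbitrary. Tricerri and Vanhecke \cite{TV} used the Lichnerowicz formula to show that a manifold with the curvature tensor of an irreducible symmetric space is locally symmetric, and we use it quantitatively. Smoothing the metric before compactifying goes back to \cite{HQS}. The contact structure comes from Gray's stability argument \cite{Gray}.

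Section \ref{sec:background} fixes notation. Section \ref{sec:essential} proves the equivalence of (ii), (iii) and (iv). In Section \ref{sec:smoothing} we smooth the metric and the distance function, and in Section \ref{sec:infinity} we construct the structure at infinity and finish the proof of Theorem \ref{thm:main}. Section \ref{sec:example} contains the example.

\section{Asymptotically symmetric metrics}\label{sec:background}

Following \cite{BM}, a compact domain $K\subset M$ with smooth convex boundary is \emph{essential} if the outward normal exponential map is a diffeomorphism from $\partial K\times[0,\infty)$ onto $\overline{M\setminus K}$. We include in the definition that the curvature is negative on $\overline{M\setminus K}$. By \cite{BM}, a totally convex compact domain with negative curvature on the closure of its complement is essential.

We next explain the Levi bracket of a H\"older distribution. Locally, choose a smooth splitting $TY=H^0\oplus V^0$ such that $H$ is the graph of a map $\ell:H^0\to V^0$. Let $e_i$ be a smooth frame of $H^0$, and put $\ell_i=\ell e_i$ and $\xi_i=e_i+\ell_i$. If $\ell$ is smooth, the class of $[\xi_i,\xi_j]$ in $TY/H\cong V^0$ is, in a smooth frame of $V^0$,
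\begin{equation}\label{levi}
\cL(\ell)_{ij}=\xi_i\ell_j-\xi_j\ell_i+p_{ij}(\ell),
\end{equation}
where $p_{ij}$ is a polynomial with smooth coefficients. For $1/2<\beta<1$, multiplication is continuous from $C^\beta\times C^{\beta-1}$ to $C^{\beta-1}$ \cite[Chapter 2]{BCD}. So $\cL$ extends to a continuous map from $C^\beta$ to distributions, and this extension is the Levi bracket. It is independent of the choices because that is true for smooth $\ell$.

In \eqref{asym} we extend $\gamma$ by zero on a smooth complement of $H$. A different complement changes the model metric by $O(e^{-s})$. In the real case $H=TY$, and $\eta$ is absent.

For a unit vector $v$ in $X$, let $S_0(v)$ be the nonnegative square root of $-\Rm(\cdot,v)v$. Its eigenvalues on $v^\perp$ are $1$ and $2$, with multiplicities $\dim\fn_1$ and $\dim\fn_2$. Every Busemann function $b$ of $X$, such as the coordinate $s$, satisfies
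\begin{equation}\label{busemann}
\Hess b=S_0(\nabla b),
\end{equation}
and $b$ is determined by its $1$-jet at a point. We define $S_0(v)$ in the same way for any tensor in $\cO_x$.

Let $Y$ be closed. We call a continuous metric $G=ds^2+G_s$ on $Y\times[0,\infty)$ \emph{expanding} if, for some $c>0$,
\[ G_s\ge e^{2c(s-s')}G_{s'}\quad\text{whenever }s\ge s'. \]
The model metric in \eqref{asym} is expanding. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the point considered.

\section{Existence of essential subsets}\label{sec:essential}

In this section we assume only that
\begin{equation}\label{pinched}
-\kappa_1^2\le\sec\le-\kappa^2<0\quad\text{outside a compact set}.
\end{equation}
This follows from \eqref{AS}. If $x$ is far out, a large ball in $T_xM$ with the metric $\exp_x^*g$ is a convex $\mathrm{CAT}(-\kappa^2)$ space. We call it the \emph{local cover} at $x$.

\begin{lemma}\label{lem:collar}
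Suppose a neighbourhood of infinity is identified with $Y\times[0,\infty)$, and $g$ is uniformly equivalent there to an expanding metric $G$. Then $\inj\to\infty$. If $g=(1+o(1))G$, then \textup{(iii)} holds.
\end{lemma}

\begin{proof}
Suppose there are geodesic loops of length at most $\Lambda$ arbitrarily far out. Apply the maps $(y,s)\mapsto(y,\min(s,u))$, with $u$ decreasing to a large fixed level $s_1$. This deforms such a loop, through loops of length at most $C\Lambda$, to an arbitrarily short loop in the level $s_1$. Whether a loop lifts to a closed path in the local cover at its base point does not change during the deformation. The last loop lifts to a closed path and the geodesic loop does not, a contradiction. As there are no nearby conjugate points, $\inj\to\infty$.

Now let $g=(1+o(1))G$, and fix $L$ with $4+e^{-c}L<L$. Suppose a closed geodesic lies far out, so that its arcs of length $L$ are minimizing. Let $s_0$ be the maximum of $s$ on it. Let $I$ be the maximal arc through a highest point on which $s\ge s_0-1$, allowing $I$ to wind round the geodesic repeatedly.

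If $I$ contains an arc of length $L$, join the ends of that arc vertically to the level $s_0-2$ and project the arc to that level. The new path has length at most $(1+o(1))(4+e^{-c}L)<L$. Otherwise $|I|<L$ and both ends of $I$ lie on the level $s_0-1$. Since $s$ has total variation at least $2$ on $I$, the projection of $I$ to that level has squared length at most $|I|^2-4+o(1)$. In both cases we contradict minimality.
\end{proof}

We will use a local form of the shadowing lemma.

\begin{lemma}\label{lem:shadow}
For every $D\ge1$ there are $L\ge D$, $C$ and $R$ with the following property. Let $p_i$ be points of $\{r\ge R\}$, consecutive ones being joined by geodesic segments with lengths in $[L,4L]$. Suppose that, in the local cover at each intermediate point $p_i$, the geodesic $[p_{i-1},p_{i+1}]$ passes within $D$ of $p_i$.

If the sequence is finite, there is a geodesic with the same endpoints within Hausdorff distance $C$ of the broken path. If the broken path is periodic, there is a closed geodesic within Hausdorff distance $C$ of it.
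\end{lemma}

\begin{proof}
In the periodic case we may assume that the period is at least three. Choose $q_i$ in the closed ball of radius $D+1$ about $p_i$, in the local cover, so as to minimize $\sum d(q_i,q_{i+1})$. Keep the endpoints fixed in the finite case. Distances are measured after lifting along the given segments.

The ends of $[q_{i-1},q_{i+1}]$ are within $D+1$ of those of $[p_{i-1},p_{i+1}]$, so the two geodesics are exponentially close away from their ends. For large $L$, the first therefore passes within $D+1$ of $p_i$. By minimality $q_i$ lies on it. Hence the $q_i$ lie consecutively on one geodesic.
\end{proof}

Suppose that $\inj$ is large compared with $L$. We say that two geodesic segments form a \emph{corner of size $D_0$} if they start within $D_0$ of each other and their initial pieces of length $3L$ are at distance at least $1$. By comparison with the hyperbolic plane, a geodesic from one piece to the other passes within $D=D(D_0)\ge D_0$ of the starting points. This $D$ does not depend on $L$, and we take $L$ from Lemma \ref{lem:shadow}. After subdivision, the lemma then applies to any chain of segments of length at least $4L$ meeting at such corners.

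\begin{theorem}\label{thm:essential}
Under \eqref{pinched}, conditions \textup{(ii)}, \textup{(iii)} and \textup{(iv)} are equivalent.
\end{theorem}

\begin{proof}
\emph{(ii) implies (iv).} Let $r$ be the distance to the essential subset. The Riccati equation gives $\Hess r\ge c(g-dr^2)$ on $\{r\ge1\}$ for some $c>0$. So $g$ is expanding there, and $\inj\to\infty$ by Lemma \ref{lem:collar}.

Along a unit speed geodesic in this region, $r''\ge c(1-r'^2)$. Consider a minimizing geodesic from $x$ to $x'$, and let $h$ be the minimum of $r$ on it. As we move away from its lowest part, the component of its velocity orthogonal to $\nabla r$ decays exponentially. Projection to lower levels is contracting. It follows that
\[ d(x,x')=r(x)+r(x')-2h+O(1), \]
and that the radial lines through $x$ and $x'$ are a bounded distance apart at every level below $h$. So the Gromov product $(x|x')$ is $h+O(1)$. For a third point $x''$, the radial lines through $x$ and $x''$ are a bounded distance apart at the level $\min\{(x|x'),(x'|x'')\}$. Hence $(x|x'')$ is at least this minimum, up to a constant, and $M$ is Gromov hyperbolic.

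\emph{(iv) implies (iii).} A closed geodesic lying far out is minimizing on long subarcs. In a Gromov hyperbolic space such a path is a quasi-geodesic \cite[III.H.1.13]{BH}, so it cannot be periodic.

\emph{(iii) implies (ii).} We argue in five steps.

\emph{Step 1: $\inj\to\infty$.} Suppose $\inj(x_j)\le\Lambda$ with $x_j\to\infty$. For small $\epsilon>0$, let $x_j'$ minimize $\inj+\epsilon\,d(x_j,\cdot)$. Then $d(x_j,x_j')\le\Lambda/\epsilon$. By the first variation formula, the initial and final velocities of a shortest geodesic loop at $x_j'$ differ by at most $2\epsilon$.

The length of this loop is bounded below independently of $\epsilon$. So for small $\epsilon$, its iterates are as close as we wish to geodesics on the scale $L$, in the local covers. Lemma \ref{lem:shadow} with $D=1$ gives closed geodesics a bounded distance from $x_j'$, contrary to (iii).

\emph{Step 2: for every $D_0\ge1$ there is $R$ such that no geodesic segment in $\{r\ge R\}$ of length at least $3D_0$ has its ends within $D_0$ of each other.} Otherwise take a shortest subsegment with these two properties. By Step 1 it is much longer than $L$. By minimality its two ends form a corner of size $D_0$. Lemma \ref{lem:shadow} gives a closed geodesic in $\{r\ge R-C\}$, which is impossible for large $R$.

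\emph{Step 3: for every large $R$, the geodesic segments in $\{r\ge R\}$ with ends on $\{r=R\}$ all lie in one compact set.} Let $L$ correspond to corners of size $1$. Let $\sigma,\tau$ be two such segments whose corresponding ends are within distance $1$. We claim that $\sigma$ stays within $10L$ of $\tau$.

If not, choose $p\in\sigma$ with $d(p,\tau)>10L$. Let $\sigma'$ be the smallest subsegment containing $p$ whose ends are within $1$ of $\tau$. It has length at least $18L$ and stays at distance at least $1$ from $\tau$. Let $\tau'\subset\tau$ join nearest points to the ends of $\sigma'$. If $|\tau'|\le4L$, then $\sigma'$ contradicts Step 2 with $D_0=4L+2$. Otherwise $\sigma'$ and $\tau'$ meet in two corners, and Lemma \ref{lem:shadow} gives a closed geodesic in $\{r\ge R-C\}$. This proves the claim.

Since $\{r=R\}$ is compact, finitely many choices of $\tau$ serve for all $\sigma$.

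\emph{Step 4: $r$ is close to smooth distance functions.} Fix a large $\Lambda$, and let $L$ correspond to corners of size $2\Lambda+3$. Let $d(x,y)\le3$, and let $\sigma,\tau$ be minimizing geodesics from $x,y$ to the base point.

Suppose the parts of $\sigma$ and $\tau$ beyond time $\Lambda$ form a corner. Truncate them at a large level $R$, depending on $\Lambda$, and apply Lemma \ref{lem:shadow}. We get a geodesic with ends on $\{r=R\}$ that passes a bounded distance from $x$. By Step 3 this bounds $r(x)$.

So when $r(x)$ is large, $\sigma$ and $\tau$ come within distance $1$ at times in $[\Lambda,\Lambda+3L]$. By comparison, $\tau$ then passes within $Ce^{-\kappa\Lambda/2}$ of $p=\sigma(\Lambda/2)$. The triangle inequality gives
\[ |r-f_x|\le Ce^{-\kappa\Lambda/2}\quad\text{on }B(x,3),\qquad f_x:=r(p)+d(p,\cdot). \]
The function $f_x$ is smooth on this ball, with $|df_x|=1$ and
\[ \kappa(g-df_x^2)\le\Hess f_x\le Cg. \]

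\emph{Step 5: a convex exhaustion.} Choose a maximal $1/2$-separated set $\{x_i\}$ near infinity. Take a partition of unity $\chi_i$ subordinate to the balls $B(x_i,1)$, with uniformly bounded gradients and Hessians. Set $f=\sum\chi_if_{x_i}$.

The functions $f_{x_i}$ have bounded Hessians and are $C^0$ close on overlaps, so they are $C^1$ close. For large $\Lambda$ we obtain $|df|\ge1/2$ and $\Hess f\ge\kappa/2$ on $\ker df$, near infinity. Also $f$ is proper. Far out, $f$ therefore has no interior maximum along a geodesic. So its large sublevel sets, together with the compact part of $M$, are totally convex, and hence essential.
\end{proof}

\section{Smoothing of the metric}\label{sec:smoothing}

From now on we assume \eqref{AS} and (ii), and we write $\delta=e^{-\alpha r}$. The injectivity radius is bounded below by Theorem \ref{thm:essential}. Fix $p>n+1$, and let $B_X(t)$ be the ball of radius $t$ about a fixed point of $X$.

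\begin{lemma}\label{lem:chart}
There is $\rho>0$ such that every $x$ far out is the centre of a chart onto $B_X(10\rho)$ in which $\|g-g_X\|_{W^{2,p}}\lesssim\delta(x)$.
\end{lemma}

\begin{proof}
Put $\epsilon=e^{-ar(x)}$, and let $\Rc g_X=-\lambda g_X$. Then $\Rc g+\lambda g=O(\epsilon)$ near $x$. There are harmonic coordinates on a ball of uniform size about $x$, with uniform $W^{2,p}$ bounds on $g$ \cite{Anderson}. For any metric $h$ in these coordinates, put $\Gamma^k=h^{ij}\Gamma_{ij}^k(h)$. Then
\begin{equation}\label{reduced}
\Rc(h)_{ij}+\lambda h_{ij}=\mathcal E(h)_{ij}+\tfrac12\big(h_{ik}\partial_j\Gamma^k+h_{jk}\partial_i\Gamma^k\big),
\end{equation}
where $\mathcal E(h)=-\frac12h^{kl}\partial_k\partial_lh+\lambda h+q(h,\partial h)$ and $q$ is quadratic in $\partial h$. In particular $\mathcal E(g)=O(\epsilon)$.

On a small ball of uniform size, the linearization of $\mathcal E$ with Dirichlet conditions is uniformly invertible from $W^{2,p}$ to $L^p$. The inverse function theorem gives $\gtil$ with
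\[ \mathcal E(\gtil)=0,\qquad\|\gtil-g\|_{W^{2,p}}\lesssim\epsilon. \]
By elliptic regularity, $\gtil$ has uniform interior bounds in every $C^k$. Below we shrink the ball a fixed number of times.

For $\gtil$ we have $\Gamma^k=O(\epsilon)$ in $C^0$. The contracted Bianchi identity and \eqref{reduced} show that $\Gamma^k$ solves a homogeneous linear elliptic system. Hence $\Gamma^k$, and with it $\Rc\gtil+\lambda\gtil$, is $O(\epsilon)$ in every $C^k$.

For the rest of the proof $\Rm$ is the curvature of $\gtil$. Its distance from $\cO$ is $O(\epsilon)$ in $L^p$. The second Bianchi identity gives
\begin{equation}\label{lich}
\Delta\Rm=\mathcal Q(\Rm)+O(\epsilon),\qquad\Delta\nabla\Rm=\Rm*\nabla\Rm+O(\epsilon),
\end{equation}
with errors bounded in every $C^k$. Here $\mathcal Q$ is a universal quadratic polynomial. It vanishes on $\cO$, because the curvature of $X$ is parallel. Therefore
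\[ |\nabla\Rm|^2=\tfrac12\Delta\big(|\Rm|^2-|\Rm_X|^2\big)-\langle\Rm,\mathcal Q(\Rm)\rangle+O(\epsilon). \]
Both $|\Rm|^2-|\Rm_X|^2$ and $\mathcal Q(\Rm)$ are $O(\epsilon)$ in $L^p$. Integrating against a cutoff gives $\|\nabla\Rm\|_{L^2}\lesssim\epsilon^{1/2}$. Under \eqref{AS+} we have instead
\[ \nabla\Rm=\nabla(\Rm-\Rm^0)+\nabla\Rm^0=O(\epsilon)\quad\text{in }W^{-1,p}. \]
In either case, interior estimates for the second equation in \eqref{lich} give $|\nabla^k\Rm|\lesssim\delta$ for every $k\ge1$.

It follows that $\Rm$ at $x$ is within $O(\delta)$ of $\cO_x$. In a suitable radially parallel frame, the components of $\Rm$ are then those of $\Rm_X$ up to $O(\delta)$ in every $C^k$. By the Jacobi equation, $\gtil=g_X+O(\delta)$ in every $C^k$ in the corresponding normal coordinates. These coordinates give the required chart.
\end{proof}

We write $O_\infty(\delta)$ for a quantity which, in the charts under discussion, is bounded by $C_k\delta$ in $C^k$ for every $k$. The next proof adjusts charts one family at a time, in the way familiar from finiteness and reconstruction theorems; compare \cite{FIKLN}.

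\begin{prop}\label{prop:smooth}
There are a complete smooth metric $\ghat$ with $|\ghat-g|_g\lesssim\delta$, and charts $\psi_i$ onto $B_X(\rho/2)$, with these properties. The charts have bounded multiplicity, and the sets $\psi_i^{-1}B_X(\rho/4)$ cover a neighbourhood of infinity. Each transition map is an isometry of $X$ up to $O_\infty(\delta)$. In each chart, $\ghat=g_X+O_\infty(\delta)$.
\end{prop}

\begin{proof}
Take a maximal $\rho/10$-separated set $\{x_i\}$ near infinity, and the charts $\psi_i$ of Lemma \ref{lem:chart}. Suppose $d(x_i,x_j)\le4\rho$, and put $F=\psi_i\psi_j^{-1}$ on $B_X(3\rho)$.

The transformation law for Christoffel symbols bounds $F$ in $W^{3,p}$, so $F^*g_X=g_X+O(\delta)$ in $W^{2,p}$. Hence at some point $dF$ preserves both the metric and the curvature tensor up to $O(\delta)$. It is then within $O(\delta)$ of a linear isometry preserving curvature. As $X$ is symmetric, this is the differential of an isometry $k_{ij}$. The same transformation law is a system of ordinary differential equations for the $1$-jet along geodesics. It is satisfied exactly by $k_{ij}$ and up to $O(\delta)$ by $F$. Thus
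\begin{equation}\label{C1}
\psi_i=k_{ij}\psi_j+O(\delta)\quad\text{in }C^1.
\end{equation}
On triple overlaps this gives $k_{ij}k_{jl}=k_{il}+O(\delta)$ in the isometry group, and so in every $C^k$.

Divide the indices into finitely many classes $1,\dots,m$, so that the balls $B(x_i,3\rho)$ in each class are disjoint. Fix radii $\rho=\rho_1>\dots>\rho_m=\rho/2$. Suppose the charts in the first $l$ classes have been changed by $O(\delta)$ in $C^1$, so that their transition maps are $k_{ij}+O_\infty(\delta)$ on the overlaps of the sets $\psi_j^{-1}B_X(\rho_l)$. For $l=1$ there is nothing to do.

For $j$ in these classes let $\chi_j=\chi\circ\psi_j$, where $\chi$ is a cutoff supported in $B_X(\rho_l)$ and equal to $1$ near $\overline{B_X(\rho_{l+1})}$. Put $\chi_0=\prod(1-\chi_j)$. For $i$ in class $l+1$, replace $\psi_i$ on $B(x_i,2\rho)$ by
\[ \frac{\chi_0\psi_i+\sum_j\chi_j\,k_{ij}\psi_j}{\chi_0+\sum_j\chi_j}, \]
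computed in fixed normal coordinates on $X$. By \eqref{C1} this changes $\psi_i$ by $O(\delta)$ in $C^1$, so it is still a chart. On $\psi_j^{-1}B_X(\rho_{l+1})$ we have $\chi_0=0$. There the new chart is an average of maps that agree up to $O_\infty(\delta)$, with uniformly smooth weights. This completes the induction.

Finally, average the metrics $\psi_i^*g_X$ with a partition of unity built from the new charts, and extend the result over the compact part of $M$.
\end{proof}

\begin{lemma}\label{lem:function}
There is a smooth function $s=r+O(1)$ near infinity which, in each chart $\psi_i$, is a Busemann function of $X$ up to $O_\infty(\delta)$.
\end{lemma}

\begin{proof}
The metric $\ghat$ satisfies \eqref{pinched}, and it is asymptotic to the expanding metric $g$. By Lemma \ref{lem:collar} and Theorem \ref{thm:essential}, it has an essential subset. Let $t$ be the $\ghat$-distance from that subset. Since $\delta$ is integrable along minimizing geodesics, $t=r+O(1)$.

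Let $\Rm^0$ be the point of $\cO$ nearest to the curvature of $\ghat$, so that $\nabla\Rm^0=O(\delta)$. Put $S=\Hess t$ and $S_0=S_0(\nabla t)$, acting on $(\nabla t)^\perp$. Along radial geodesics,
\[ S'+S^2=S_0^2+O(\delta),\qquad S_0'=O(\delta). \]
Since $S\ge0$ initially, scalar comparison gives $S\ge1-o(1)$. The difference $T=S-S_0$ satisfies $T'=-ST-TS_0+O(\delta)$. Hence $|T|'\le-(2-o(1))|T|+C\delta$, and $|T|\lesssim\delta$.

So in each chart $t$ solves \eqref{busemann} up to $O(\delta)$. Let $b_i$ be the Busemann function whose $1$-jet at the centre is nearest to that of $t$. Gronwall's inequality gives $t-b_i\circ\psi_i=O(\delta)$ in $C^1$. On overlaps, the Busemann functions $b_i\circ k_{ij}$ and $b_j$ are then $O(\delta)$ apart in $C^1$, and therefore in every $C^k$. We obtain $s$ by averaging the functions $b_i\circ\psi_i$ with the partition of unity.
\end{proof}

\section{The structure at infinity}\label{sec:infinity}

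We now work with $\ghat$ and $s$. By the previous section, any tensor which is built from them and vanishes in the model is $O_\infty(\delta)$.

The shape operator of a level set of $s$ has its eigenvalues near $1$ and $2$. Let $H_s$ and $V_s$ be the corresponding smooth subbundles. Except in the complex case, put $Z=\nabla s/|\nabla s|^2$.

In the complex case call this field $Z_0$. Let $\theta$ be the $1$-form dual to a local unit section of $V_s$. The form $d\theta$ is uniformly nondegenerate on $H_s$, and $L_{Z_0}\theta$ vanishes on $H_s$ in the model. So there is a unique section $U$ of $H_s$ with
\[ (\iota_Ud\theta+L_{Z_0}\theta)|_{H_s}=0. \]
It does not depend on the sign of $\theta$, and $U=O_\infty(\delta)$. We set $Z=Z_0+U$. The flow of $Z$ then preserves the distributions $H_s$.

In all cases $Zs=1$. Subtract a large constant from $s$, and let $Y=\{s=0\}$. The flow of $Z$ identifies $\{s\ge0\}$ with $Y\times[0,\infty)$. If $g_s$ is the metric induced by $\ghat$ on the levels, then
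\begin{equation}\label{split}
g=ds^2+g_s+O(e^{-\alpha s}).
\end{equation}

Let $\cD$ be the metric connection on $H_s\oplus V_s$ obtained by projecting the Levi-Civita connection to each summand. Its curvature is bounded. Choose local orthonormal frames of $H_0$ and $V_0$, and extend them to be $\cD$-parallel along $Z$. The differential of the flow then becomes a matrix $A_s(y)$, with $|A_s\xi|^2=g_s(\xi,\xi)$ for $\xi\in T_yY$. Fields transported by the flow commute with $Z$, so
\begin{equation}\label{flow}
A'=\begin{pmatrix}1+E_{11}&E_{12}\\E_{21}&2+E_{22}\end{pmatrix}A,\qquad A_0=I.
\end{equation}
The tensor $E$ vanishes in the model. Thus $|E|+|\cD E|\le\epsilon_0e^{-\alpha s}$, where $\epsilon_0$ is as small as we wish once the subtracted constant is large. In the real case there is only the first block.

\begin{lemma}\label{lem:coeff}
For $\xi\in TY$ and $s'\le s$,
\[ |A_{s'}\xi|\lesssim e^{s'-s}|A_s\xi|,\qquad|A_s\xi|\lesssim e^{2s}|\xi|,\qquad|\xi E|\lesssim e^{-\alpha s}|A_s\xi|. \]
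Here $\xi E$ is the derivative of the matrix $E(\cdot,s)$ in the direction $\xi$.
\end{lemma}

\begin{proof}
The first two estimates follow from \eqref{flow}, because $|E|$ is integrable in $s$. Let $J$ be the field obtained by transporting $\xi$, and let $e$ be one of the frame vectors. Then $\cD_Z\cD_Je$ is the curvature of $\cD$ evaluated on $(Z,J)$ and applied to $e$. Hence
\[ |\cD_Je|\lesssim|\xi|+\int_0^s|A_{s'}\xi|\,ds'\lesssim|A_s\xi|. \]
The last estimate now follows from the bounds on $E$ and $\cD E$.
\end{proof}

The matrix $e^{-s}A_s$ is unbounded, and even its upper row need not be bounded. We get around this by a triangular factorization. For $\xi=(x,v)\in H_0\oplus V_0$, write
\begin{equation}\label{factor}
A_s\xi=\big(e^sP_sx+B_sw,\ w\big),\qquad w=e^{2s}Q_s(v-\ell_sx).
\end{equation}
Then $H_s$ is the graph of $\ell_s$. Substitution shows that \eqref{flow} holds if
\begin{equation}\label{system}
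\begin{aligned}
B'&=-B+E_{12}+E_{11}B-BE_{22}-BE_{21}B,\\
P'&=(E_{11}-BE_{21})P,\\
Q'&=(E_{22}+E_{21}B)Q,\\
\ell'&=-e^{-s}Q^{-1}E_{21}P,
\end{aligned}
\end{equation}
with $B_0=0$, $\ell_0=0$, $P_0=I$ and $Q_0=I$.

\begin{lemma}\label{lem:limits}
The solution of \eqref{system} exists for all $s\ge0$. The matrices $P_s,Q_s,\ell_s$ converge to limits $P,Q,\ell$, with $P$ and $Q$ invertible, and
\begin{gather}
|B_s|+|P_s-P|+|Q_s-Q|\lesssim e^{-\alpha s},\qquad|\ell_s'|+|\ell_s-\ell|\lesssim e^{-(1+\alpha)s},\label{est0}\\
|\xi P_s|+|\xi Q_s|\lesssim e^{-\alpha s}|A_s\xi|,\qquad|\xi\ell_s'|\lesssim e^{-(1+\alpha)s}|A_s\xi|.\label{est1}
\end{gather}
\end{lemma}

\begin{proof}
Since $\alpha<1$ and $\epsilon_0$ is small, a continuity argument in the first equation gives $|B|\le2\epsilon_0(1-\alpha)^{-1}e^{-\alpha s}$. The equations for $P$ and $Q$ are then linear with coefficients $O(e^{-\alpha s})$. This proves \eqref{est0} and invertibility.

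Differentiate the first equation in the direction $\xi$. We get
\[ (\xi B)'=\big(-1+O(e^{-\alpha s})\big)\xi B+O(|\xi E|). \]
By Lemma \ref{lem:coeff},
\[ |\xi B_s|\lesssim\int_0^se^{-\alpha s'}|A_{s'}\xi|\,ds'\lesssim e^{-\alpha s}|A_s\xi|\int_0^se^{-(1-\alpha)(s-s')}\,ds'\lesssim e^{-\alpha s}|A_s\xi|. \]
The same computation applies to $\xi P$ and $\xi Q$. Differentiating the last equation of \eqref{system} then gives the bound on $\xi\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:collar}, (i) implies (iii). In view of Theorem \ref{thm:essential}, it remains to deduce (i) and the last two assertions from (ii). Let $H$ be the graph of $\ell$, and set
\[ \gamma(\xi,\xi)=|Px|^2,\qquad\eta(\xi,\xi)=|Q(v-\ell x)|^2. \]
These objects do not depend on the local frames.

\emph{Asymptotics.} By \eqref{factor} and \eqref{est0},
\[ \big|A_s\xi-\big(e^sPx,\ e^{2s}Q(v-\ell x)\big)\big|\lesssim e^{-\alpha s}\big(e^s|x|+e^{2s}|v-\ell x|\big). \]
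Together with \eqref{split}, this is \eqref{asym}.

\emph{Regularity.} By \eqref{est1} and Lemma \ref{lem:coeff}, the derivatives along $Y$ satisfy
\begin{equation}\label{est2}
|\partial P_s|+|\partial Q_s|\lesssim e^{(2-\alpha)s},\qquad|\partial\ell_s|\lesssim e^{(1-\alpha)s}.
\end{equation}
For points $y,y'$ at distance $e^{-2s}$, estimates \eqref{est0} and \eqref{est2} give
\[ |P(y)-P(y')|+|Q(y)-Q(y')|\lesssim e^{-\alpha s},\qquad|\ell(y)-\ell(y')|\lesssim e^{-(1+\alpha)s}. \]
So $\gamma,\eta\in C^{\alpha/2}$ and $H\in C^{(1+\alpha)/2}$. The same argument bounds $\ell_s$ uniformly in $C^{(1+\alpha)/2}$. Hence $\ell_s\to\ell$ in $C^\beta$ for some $\beta>1/2$.

\emph{The Levi bracket.} The fields $\xi_i=e_i+\ell_se_i$ lie in $H_s$, so $|A_s\xi_i|\lesssim e^s$. Differentiating \eqref{levi} in $s$ and using \eqref{est0}--\eqref{est2}, we find
\[ |\partial_s\cL(\ell_s)|\lesssim\sum_i|\xi_i\ell_s'|+|\ell_s'|\,(1+|\partial\ell_s|)\lesssim e^{-\alpha s}. \]
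Thus $\cL(\ell_s)$ converges uniformly. It also converges to $\cL(\ell)$ as a distribution, so $\cL(\ell)$ is continuous.

In $g_s$-orthonormal frames the Levi bracket of $H_s$ is
\[ Q_s\,\cL(\ell_s)(P_s^{-1}\cdot\,,P_s^{-1}\cdot), \]
since the factors $e^{2s}$ and $e^{-s}e^{-s}$ cancel. By Proposition \ref{prop:smooth} and Lemma \ref{lem:function}, this is within $O(e^{-\alpha s})$ of an isometric copy of the bracket of $\fn$. The set of such copies is compact, so it contains the limit. This proves (i).

\emph{The real and complex cases.} In the real case $|A_s\xi|\lesssim e^s|\xi|$. Comparing points at distance $e^{-s}$ gives $\gamma\in C^\alpha$.

In the complex case the flow preserves $H_s$. So $\ell=0$ and $H=H_0$ is a smooth contact structure. For $\xi\in H$ we have $|A_s\xi|\lesssim e^s|\xi|$. By \eqref{est1}, $P_s$ and $Q_s$ vary by $O(e^{-\alpha s})$ along horizontal curves of length $e^{-s}$. With \eqref{est0}, this shows that $\gamma$ and $\eta$ are $\alpha$-H\"older for the Carnot distance.
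\end{proof}

The regularity obtained in the complex case cannot be improved.

\begin{prop}\label{prop:converse}
Let $H$ be a smooth contact structure on a closed manifold $Y$. Let $\gamma,\eta$ be $\alpha$-H\"older for the Carnot distance, with $0<\alpha<1$, and suppose they make each $H_y\oplus T_yY/H_y$ isometrically isomorphic to the algebra $\fn$ of $\mathbb{C}H^m$. Then some smooth metric on $Y\times[0,\infty)$ satisfies \eqref{asym}, and satisfies \eqref{AS+} with $a=\alpha$.
\end{prop}

\begin{proof}
In Darboux charts, write $\gamma$ and $\eta$ in a left invariant frame of the Heisenberg group. Convolve the coefficients with a smooth kernel dilated to the scale $e^{-s}$. Patch the results to obtain $\gamma_s,\eta_s$, and set $g=ds^2+e^{2s}\gamma_s+e^{4s}\eta_s$.

Pull back a unit neighbourhood of $(y,s_0)$ by a left translation and the dilation by $e^{-s_0}$. The coefficients then differ from the values of $\gamma,\eta$ at $y$ by $O(e^{-\alpha s_0})$ in every $C^k$. The partition of unity, the changes of chart and the complement of $H$ contribute $O(e^{-s_0})$. With constant coefficients the metric is that of $\mathbb{C}H^m$. So \eqref{asym} holds, and \eqref{AS+} holds with $\Rm^0$ the point of $\cO$ nearest to $\Rm$.
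\end{proof}

\section{An Example}\label{sec:example}

We prove Theorem \ref{thm:example}. The idea is to place a degenerate end of a hyperbolic $3$-manifold in higher dimension, and to close up its conformal boundary.

Take a closed orientable hyperbolic $3$-manifold that fibres over the circle \cite{Thurston}. By residual finiteness we may pass to a finite cover with injectivity radius greater than $\Lambda$. Let $\Sigma$ be its fibre, and let $(\Sigma\times\bR,h)$ be the corresponding infinite cyclic cover. In polar coordinates on the last factor, the metric
\begin{equation}\label{warped}
dt^2+\sinh^2t\;g_{\bS^{n-3}}+\cosh^2t\;h
\end{equation}
on $\Sigma\times\bR\times\bR^{n-2}$ is complete and hyperbolic, with injectivity radius greater than $\Lambda$. When $n=3$, the sphere $\bS^0$ consists of two points. We keep only the half
\[ W=\Sigma\times[0,\infty)\times\bR^{n-2}. \]

Embed $\Sigma$ in $\bS^3\subset\bS^n$. It has a tubular neighbourhood $\Sigma\times D^{n-2}$. Let $\Omega$ be the closure of the complement, so that $\partial\Omega=\Sigma\times\bS^{n-3}$. For large $t_0$, glue $\Omega\times[t_0,\infty)$ to $W$ along
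\[ \partial\Omega\times[t_0,\infty)=\Sigma\times\{0\}\times\{t\ge t_0\}. \]
The half space $[0,\infty)\times\bR^{n-2}$ is, up to corners, a product $D^{n-2}\times[0,\infty)$ whose side is $\{0\}\times\{t\ge t_0\}$. So the glued manifold is
\[ \big(\Omega\cup(\Sigma\times D^{n-2})\big)\times[0,\infty)=\bS^n\times[0,\infty). \]
Attaching a ball in the standard way gives $M=\bR^{n+1}$.

For $t\ge t_0$, the metric \eqref{warped} has the form
\[ dt^2+e^{2t}\big(h_0+e^{-2t}h_2+e^{-4t}h_4\big) \]
on $\Sigma\times[0,\infty)\times\bS^{n-3}\times[t_0,\infty)$. Extend $h_0$ smoothly to a metric over $\Omega$, and extend $h_2,h_4$ arbitrarily. If $t_0$ is large, the same formula defines a metric on $\Omega\times[t_0,\infty)$. Extend it over the remaining compact set to get a complete metric $g$ on $M$.

The curvature of $g$ is $-1$ on $W$, outside a compact set. On $\Omega\times[t_0,\infty)$ it is $-1+O(e^{-2t})$, and there $r\le t+C$. Hence $\sec=-1+O(e^{-2r})$.

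The metric $h_0$ has bounded geometry on $\Omega\cup(\Sigma\times[0,\infty)\times\bS^{n-3})$. So $\inj\to\infty$ as $t\to\infty$. Points with $t$ bounded and $r$ large lie deep in $W$, where $\inj>\Lambda$. Thus $\inj\ge\Lambda$ outside a compact set.

For $x=(y,t)$ with $t\ge t_0$, the ball $B(x,R+C)$ contains
\[ B_{h_0}(y,e^{-t})\times[t,t+R], \]
which has volume at least $ce^{nR}$ when $R\ge1$. Every point of $M$ lies a bounded distance from such an $x$, and the injectivity radius is bounded below. This gives the stated volume growth at every point.

Finally, choose a closed geodesic in $\Sigma\times\bR$. Its translates under the deck group give closed geodesics in $\{t=0\}\subset W$ which have the same length and leave every compact set. So $\inj$ does not tend to infinity. A $C^0$ conformally compact metric is uniformly equivalent near infinity to an expanding metric $ds^2+e^{2s}\gamma$. By Lemma \ref{lem:collar}, $g$ is not $C^0$ conformally compact. \qed

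\end{document}
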